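\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}

\begin{document}

\title{\bf A complete family of generalized super integrable hierarchies of Dirac type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify, up to formal Miura transformations, all integrable deformations of the super Dirac hierarchy by cubic and higher terms. Only two commuting flows are assumed. The classes correspond bijectively to polynomials $S(z,y)$, and every class has an explicit spectral problem and a full hierarchy. The hierarchies of Ye, Li, Shen and Li are those with constant $S$. A class is Hamiltonian for the undeformed bracket exactly when $S$ is skew-symmetric. With matrix-valued $S$, the results hold for every simple Lie algebra except $sl(2)$ and every basic classical Lie superalgebra except $A(n,n)$.
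\end{abstract}

\noindent{\bf Keywords:} Lie superalgebra; Super Dirac spectral problem; Zero curvature equation; Integrable deformation; Miura transformation.

\noindent{\bf PACS numbers:} 02.30.Ik

\noindent{\bf MSC numbers:} 37K10; 37K30; 35Q51

\section{Introduction}

Many super integrable hierarchies have been generalized by inserting a nonlinear term into their spectral matrices. Examples are the generalized super Dirac hierarchy \cite{YLSL}, the generalized super AKNS hierarchy with its bi-Hamiltonian form \cite{YMHC}, and its integrable couplings \cite{HMXZ}. The bosonic prototype is Kundu's gauge transformation of the nonlinear Schr\"odinger equation \cite{Kundu}. In each of these works a particular term is chosen and then shown to produce a hierarchy.

The super Dirac spectral problem on $\mathcal B(0,1)=osp(1|2)$ is \cite{MHQ}
\begin{equation}\label{dirac}
\phi_x=(\lambda J+w)\phi,\quad
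J=\begin{bmatrix}0&1&0\\-1&0&0\\0&0&0\end{bmatrix},\quad
w=\begin{bmatrix}p&q&\alpha\\q&-p&\beta\\ \beta&-\alpha&0\end{bmatrix},
\end{equation}
with $p,q$ even and $\alpha,\beta$ odd. Denote its flows by $w_{t_m}=K_m$. Ye, Li, Shen and Li \cite{YLSL} constructed a hierarchy for
\begin{equation}\label{ye}
\phi_x=\big((\lambda+c\rho)J+w\big)\phi,\qquad \rho=p^2+q^2+2\alpha\beta,
\end{equation}
and suggested looking for other nonlinear terms and for multicomponent versions. Their flows differ from $K_m$ by terms of degree at least three in the potentials.

In this paper we find all generalizations with this property. We do not assume a spectral problem, a conservation law, a rotational symmetry or a bound on the differential order. We call any pair of \emph{commuting} systems
\begin{equation}\label{def}
w_{t_m}=F_m=K_m+(\text{terms of degree}\ge3),\qquad m=2,3,
\end{equation}
a \emph{deformation}. We construct a hierarchy $K^S$ for each polynomial $S(z,y)$, with \eqref{ye} as the case $S=c$. Our main result, Theorem \ref{main}, is that every deformation is Miura equivalent to exactly one $K^S$.

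Two known ideas are used. The first is to shift the independent variables by potentials of conservation laws. This is the mechanism of reciprocal transformations and of generalized $T\bar T$ deformations \cite{SZ,CNT,DDY}; for the nonlinear Schr\"odinger equation and its Lax pair see \cite{CCT,CHT}. The second is the study of resonances \cite{ZS} through symbols \cite{SW,MNW}, which has been used to classify homogeneous supersymmetric equations \cite{TW} and classes of two-component systems \cite{MNW2}. What is new here is the completeness of the family $K^S$. Its key step is a five-wave obstruction, which forces the four-wave amplitudes of any deformation to be additive in the roots.

Section 2 constructs the hierarchies, including a two-parameter polynomial family. Section 3 proves completeness, Section 4 treats the Hamiltonian structure, and Section 5 discusses consequences and limitations.

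\section{Generalized super integrable hierarchies of Dirac type}

\subsection{Notation}

Let $\g$ be a finite-dimensional complex simple Lie algebra other than $sl(2)$, or a basic classical Lie superalgebra not of type $A(n,n)$. Let $(\cdot,\cdot)$ be its invariant form, $\h$ a Cartan subalgebra and $\Delta=-\Delta$ the set of roots. Put $\g^\perp=\bigoplus_{\mu\in\Delta}\g_\mu$. We use these standard facts \cite[Section 2.5]{Kac}.
\begin{itemize}
\item Each $\g_\mu$ is one-dimensional and is paired nondegenerately with $\g_{-\mu}$.
\item If $\mu,\nu,\mu+\nu\in\Delta$, then $[\g_\mu,\g_\nu]\ne0$.
\item The simple roots form a basis of $\h^*$, and their root vectors generate all positive root spaces.
\end{itemize}
Fix $J\in\h$ such that the numbers $\mu(J)$, $\mu\in\Delta$, are distinct and hence nonzero. For \eqref{dirac} we have $\h=\mathbb CJ$ and $(X,Y)=\operatorname{str}(XY)$. The values $\mu(J)$ are $\pm i$ on the odd roots and $\pm2i$ on the even roots, and $\rho=\frac12(w,w)$.

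The potential $w$ takes values in $\g^\perp$, and each component has the parity of its root. The \emph{degree} of a monomial in $w,w_x,\dots$ is its number of factors. Let $\A$ be the algebra of formal series in which the part of each degree is a differential polynomial, and write $\partial=\partial_x$. All Lie brackets are taken in the even part of $\g\otimes\A$, or of $\g\otimes\Lambda$ with $\Lambda$ a Grassmann algebra. These are ordinary Lie algebras with a symmetric invariant form, so no extra signs occur.

A \emph{system} is an even $F\in\g^\perp\otimes\A$ without constant term. The commutator of systems is $\lb F,G\rb=F'[G]-G'[F]$. A \emph{Miura transformation} is a substitution $w\mapsto w+R$, where $R$ is a system of degree at least two. It is always invertible in $\A$.

\subsection{The undeformed hierarchy}

We recall the construction of Drinfeld and Sokolov \cite{DS}. Put $U=\lambda J+w$. Since $\ad J$ is invertible on $\g^\perp$, the equation
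\begin{equation}\label{dress}
e^{\ad T}(\partial-U)=\partial-\lambda J-\eta
\end{equation}
determines recursively a $\g^\perp$-valued series $T$ and an $\h$-valued series $\eta$ in negative powers of $\lambda$. Their coefficients are differential polynomials that respect the root grading. With superscripts denoting degree, $\eta^{(1)}=0$ and
\begin{equation}\label{low}
(\lambda\ad J-\partial)T^{(1)}=w,\qquad \eta^{(2)}=\tfrac12[T^{(1)},w]_\h .
\end{equation}

For $a\in\Gamma:=\h[\lambda]$, the series $W_a=e^{-\ad T}a$ solves the stationary zero curvature equation $W_x=[U,W]$. Let $V_a$ be its polynomial part, $W_a^-=W_a-V_a$, and let $\res$ denote the coefficient of $\lambda^{-1}$. Then
\[
K_a:=V_{a,x}-[U,V_a]=[J,\res W_a]
\]
is a system. Let $\partial_a$ be its flow, so that $\nabla_a=\partial_a-V_a$ commutes with $\partial-U$.

We have $e^{\ad T}\nabla_a=\partial_a-a-\eta_a$ with $\eta_a=O(\lambda^{-1})$. This operator commutes with the right side of \eqref{dress}. Hence $\eta_a$ is $\h$-valued, because the leading coefficient of its $\g^\perp$-part would commute with $J$. It follows that $\partial\eta_a=\partial_a\eta$ and $\partial_aW_b=[V_a,W_b]$. Therefore
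\[
\partial_aV_b-\partial_bV_a-[V_a,V_b]=\big([W_a,W_b]-[W_a^-,W_b^-]\big)_+=0 .
\]
So $[\nabla_a,\nabla_b]=[\partial_a,\partial_b]$. This derivation commutes with $\partial-U$ and thus vanishes. Conjugating by $e^{\ad T}$, we obtain
\begin{equation}\label{flat}
[\nabla_a,\nabla_b]=0,\qquad \partial_a\eta_b=\partial_b\eta_a .
\end{equation}

Each $\eta_a$ has degree at least two. Also $\partial_{J\lambda}=\partial$, $\eta_{J\lambda}=\eta$ and $\eta_J=0$. We write $K_m=K_{J\lambda^m}$ and $W_J=\sum_k W_k\lambda^{-k}$. Then $K_m=[J,W_{m+1}]$, and the recursion for $W_k$ gives $K_0=[J,w]$, $K_1=w_x$ and
\begin{equation}\label{K2}
K_2=\ad_J^{-1}w_{xx}-[w,\ad_J^{-1}w_x]_\perp-\tfrac12\big[w,[w,\ad_J^{-1}w]_\h\big].
\end{equation}

\subsection{The deformed hierarchies}

Let $\{\gamma_i\}$ be a basis of $\Gamma$ containing the elements $J\lambda^m$. Take any finite sum
\[
S(z,y)=\sum s^{ij}\,\gamma_i(z)\otimes\gamma_j(y)\in(\h\otimes\h)[z,y].
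\]
For \eqref{dirac} this is a scalar polynomial times $J\otimes J$. For an $\h$-valued series $\xi$ put $S\xi=\sum s^{ij}\gamma_i\res(\gamma_j,\xi)$.

For $\theta=\sum\theta^i\gamma_i$ with even $\theta^i\in\A$, define $\partial_\theta=\sum\theta^i\partial_{\gamma_i}$, and define $\nabla_\theta,V_\theta,K_\theta,\eta_\theta$ in the same way. The finite linear system
\begin{equation}\label{theta}
\theta_a=S\eta_{a+\theta_a}\qquad(a\in\Gamma)
\end{equation}
has a unique solution, found by iteration in the degree. The solution has degree at least two. Put $\tilde\partial_a=\partial_{a+\theta_a}$ and $\xi=\tilde\partial_a\theta_b-\tilde\partial_b\theta_a$. By \eqref{flat},
\begin{equation}\label{flat2}
[\nabla_{a+\theta_a},\nabla_{b+\theta_b}]=\nabla_\xi,\qquad
\tilde\partial_a\eta_{b+\theta_b}-\tilde\partial_b\eta_{a+\theta_a}=\eta_\xi .
\end{equation}
Applying $S$ to the second identity gives $\xi=S\eta_\xi$. The right side raises the degree, so $\xi=0$.

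We take $\tilde\partial=\tilde\partial_{J\lambda}$ as the new space derivative. The substitution $\sigma(\partial^nw)=\tilde\partial^nw$, $n\ge0$, is the identity plus terms raising the degree by at least two. It is therefore an automorphism of $\A$, and $\sigma\partial=\tilde\partial\sigma$. The derivations $\sigma^{-1}\tilde\partial_a\sigma$ commute with one another and with $\partial$. They are the flows of the systems $K_a^S$ defined by
\begin{equation}\label{KS}
K_a^S=\sigma^{-1}K_{a+\theta_a},\qquad V_a^S=\sigma^{-1}V_{a+\theta_a},\qquad U^S=V^S_{J\lambda}.
\end{equation}
Conjugating \eqref{flat2} by $\sigma$ now proves the following.

\begin{theorem}\label{exist}
For every $S$, the systems $w_{t_a}=K_a^S$ commute and agree with $K_a$ up to degree two. They satisfy
\[
U^S_{t_a}-V^S_{a,x}+[U^S,V^S_a]=0,
\]
and the coefficients of $\sigma^{-1}\eta_{J\lambda+\theta_{J\lambda}}$ are conserved densities for all of them.
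\end{theorem}

\subsection{A two-parameter polynomial hierarchy}

Consider \eqref{dirac} with $S=(c+dz)J\otimes J$. Put $j_m=\res(J,\eta_{J\lambda^m})$, so that $j_0=0$ and $j_1=\rho$. Since
\[
\partial j_m=(w,K_m)=-\partial(J,W_{m+1}),
\]
we have $j_m=-(J,W_{m+1})$. Equation \eqref{theta} gives $\theta_{J\lambda^m}=j_m(c+d\lambda)J/(1-d\rho)$. Hence
\[
\partial=(1-d\rho)\tilde\partial-c\rho\,\partial_J,\qquad
\tilde\partial_{J\lambda^m}=\partial_{J\lambda^m}+j_m(c\,\partial_J+d\,\tilde\partial).
\]
Thus $\sigma^{-1}$ replaces $\partial^nw$ by $\D^nw$, where $\D=(1-d\rho)\partial-c\rho\ad J$. We denote this replacement by $[\D]$. The spectral problem and its hierarchy are
\begin{equation}\label{poly}
\phi_x=\frac{(\lambda+c\rho)J+w}{1-d\rho}\,\phi,\qquad
w_{t_m}=K_m[\D]+j_m[\D]\,\big(c[J,w]+dw_x\big).
\end{equation}
All these flows are polynomial. For $m=2$ we get
\[
w_{t_2}=\ad_J^{-1}\D^2w-[w,\ad_J^{-1}\D w]_\perp+\tfrac12\rho[J,w]
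+(w,\ad_J^{-1}\D w)\big(c[J,w]+dw_x\big).
\]
At $d=0$, \eqref{poly} is the hierarchy of \cite{YLSL}, and $j_m[\D]$ is the quantity $2B_{m+1}$ of that paper.

\section{Completeness of the family}

\begin{theorem}\label{main}
Let $(F_2,F_3)$ be a deformation \eqref{def}. There exist a unique $S\in(\h\otimes\h)[z,y]$ and a unique Miura transformation that takes $(F_2,F_3)$ to $(K_2^S,K_3^S)$. The same transformation takes any symmetry of $F_2$ having the linear part of $K_a$ to $K_a^S$.
\end{theorem}

In particular, one symmetry $F_3$ forces $F_2$ to have a Lax pair and a whole commuting hierarchy. We first introduce symbols and prove three lemmas.

\subsection{Symbols and resonances}

Let $N$ be homogeneous of degree $n$, and let $X_i\in\g_{\mu_i}\otimes\Lambda$ be even. Substitute $w=\sum_{i=1}^n\varepsilon_iX_ie^{\mu_i(J)z_ix}$ into $N$ and take the coefficient of $\varepsilon_1\cdots\varepsilon_n$ at $x=0$. The result is the \emph{symbol} $N(X_1,z_1;\dots;X_n,z_n)$. It is multilinear in the $X_i$, polynomial in the \emph{rapidities} $z_i$, and symmetric in the inputs $(X_i,z_i)$. Every such expression is the symbol of a unique $N$.

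For a system, the $\g_{\mu_0}$-component of the symbol is called the \emph{channel} $(\mu_0;\mu_1,\dots,\mu_n)$. It is a scalar polynomial times a fixed multilinear map. The output rapidity $z_0$ is defined by
\[
\mu_0(J)z_0=\sum_{i\ge1}\mu_i(J)z_i .
\]
The output and the inputs are the \emph{legs}, and their \emph{signed roots} are $-\mu_0,\mu_1,\dots,\mu_n$. The symbol of $M'[N]$ is the sum over all ways of feeding a subset of the inputs to $N$, and then feeding the output of $N$ and the remaining inputs to $M$.

By \eqref{low}, the symbol of $T^{(1)}$ is $X/(\mu(J)(\lambda-z))$ for $X$ of root $\mu$. So the linear part of $K_a$ has symbol $\mu(a(z))X$. Let $L_m$ and $Q_m$ be the linear and quadratic parts of $K_m$. Then $\lb L_m,N\rb$ has symbol $\Omega_mN$, where
\[
\Omega_m=\mu_0(J)z_0^m-\sum_{i\ge1}\mu_i(J)z_i^m .
\]
For $n\ge2$ we have $\Omega_2\neq0$ as a polynomial in $z_1,\dots,z_n$, because it contains the monomial $z_1z_2$.

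The $Q_m$ live in channels with $\mu_0=\mu_1+\mu_2$. There $\Omega_3=(z_0+z_1+z_2)\Omega_2$, as one sees by summing $\prod_j(z_i-z_j)=0$ over the legs $i$ with the signed weights $\mu_i(J)$. From \eqref{K2} and $\Omega_2Q_3=\Omega_3Q_2$ we get
\begin{equation}\label{Q}
Q_2=(z_1-z_2)[X_1,X_2]_\perp,\qquad Q_3=(z_0+z_1+z_2)Q_2 .
\end{equation}

For $n=3$, an \emph{elastic plane} is a locus on which the legs split into two pairs, each with opposite signed roots and equal rapidities. After reordering the inputs, the channel is $(\mu;\mu,\nu,-\nu)$ with inputs $(X,z_1),(Y,y_1),(Y',y_2)$. The plane is then $\kappa=0$, where
\[
\kappa=\nu(J)(y_1-y_2)=\mu(J)(z_0-z_1).
\]
On it we write $z_0=z_1=z$ and $y_1=y_2=y$. Directly from the definition,
\begin{equation}\label{el}
\Omega_2=\kappa\ell,\quad \ell=z_0+z_1-y_1-y_2,\qquad
(\Omega_m/\kappa)\big|_{\kappa=0}=m(z^{m-1}-y^{m-1}).
\end{equation}

\begin{lemma}\label{res}
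For $n\ge4$, the polynomials $\Omega_2$ and $\Omega_3$ are coprime in every channel. For $n=3$, each irreducible common factor defines an elastic plane and is a simple factor of $\Omega_2$.
\end{lemma}

\begin{proof}
Let $c_i\neq0$ be the values at $J$ of the signed roots. An irreducible common factor defines an irreducible variety $Z\subset\mathbb C^{n+1}$ of dimension $n-1$, on which $\sum_{i=0}^n c_iz_i^m=0$ for $m=1,2,3$. At a smooth point of $Z$ the covectors $(c_i)$, $(c_iz_i)$, $(c_iz_i^2)$ annihilate the tangent space, so they are linearly dependent. By the Vandermonde determinant, the $z_i$ take at most two values.

Thus $Z$ lies in one of the two-dimensional planes given by a partition of the legs into two blocks of equal rapidities. This forces $n=3$, and $Z$ is that plane. Since $\sum c_iz_i=0$ on it, the $c_i$ sum to zero in each block. So each block has two legs, and their signed roots are opposite by the choice of $J$. Simplicity follows from \eqref{el}.
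\end{proof}

\begin{lemma}\label{roots}
{\rm(a)} Suppose $\chi:\Delta\to\mathbb C$ satisfies $\chi(\mu+\nu)=\chi(\mu)+\chi(\nu)$ whenever $\mu,\nu,\mu+\nu\in\Delta$. Then $\chi(\mu)=\mu(H)$ for a unique $H\in\h$.

{\rm(b)} For each $\nu\in\Delta$, the roots other than $\pm\nu$ span $\h^*$.
\end{lemma}

\begin{proof}
For each $\nu\in\Delta$ there is $\mu\in\Delta$ with $\mu+\nu\in\Delta$. Otherwise $\g_\nu+\g_{-\nu}+[\g_\nu,\g_{-\nu}]$ would be a three-dimensional ideal, and $\g$ has none.

(a) Adding $\chi(\mu+\nu)=\chi(\mu)+\chi(\nu)$ and $\chi(\mu)=\chi(-\nu)+\chi(\mu+\nu)$ shows that $\chi$ is odd. Choose $H$ to match $\chi$ on the simple roots. Induction on the height gives the claim for positive roots, and oddness gives it for the rest.

(b) If $\mu=\nu$ or $\mu=-2\nu$, then $2\nu$ is a root. Otherwise both $\mu$ and $\mu+\nu$ differ from $\pm\nu$. In either case $\nu$ lies in the span of the roots other than $\pm\nu$.
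\end{proof}

\subsection{The four-wave amplitudes}

Given a deformation, let $D_m$ be the cubic part of $F_m-K_m$. Define polynomials $\psi_{\mu\nu}$ by restricting $D_2$ to the elastic planes:
\begin{equation}\label{psi}
D_2(X,z;Y,y;Y',y)_\mu=\psi_{\mu\nu}(z,y)\,(Y,Y')\,X .
\end{equation}
Here $X,Y,Y'$ have roots $\mu,\nu,-\nu$. By symmetry of the symbol, $\psi_{\mu,-\nu}=\psi_{\mu\nu}$.

We compute these polynomials for $K^S$. By \eqref{low}, the quadratic part of $\res(\gamma,\eta)$ vanishes unless its two inputs have opposite roots, and
\begin{equation}\label{dens}
\res(\gamma,\eta)^{(2)}(Y,y;Y',y)=\frac{\nu(\gamma(y))}{\nu(J)}\,(Y,Y').
\end{equation}
Let $\Theta(\lambda)$ be the symbol of $\theta_{J\lambda}^{(2)}$ at $(Y,y_1;Y',y_2)$. Since $\partial\eta_a=\partial_a\eta$, the symbol of $\theta_{J\lambda^2}^{(2)}$ is $(y_1+y_2)\Theta$.

By \eqref{KS}, $D_2$ is the cubic part of $K_{\theta_{J\lambda^2}}-\ad_J^{-1}(\tilde\partial^2-\partial^2)w$. Its symbol is therefore the sum of
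\[
(y_1+y_2-z_0-z_1)\,\mu(\Theta(z_1))\,X
\]
over the three choices of the distinguished input $X$. At the point in \eqref{psi}, the choices $Y$ and $Y'$ have prefactor $z+y-z-y=0$. Hence the amplitudes of $K^S$ are
\begin{equation}\label{psiS}
\psi_{\mu\nu}(z,y)=\frac{2(y-z)}{\nu(J)}\,(\mu\otimes\nu)S(z,y).
\end{equation}

The next lemma is the heart of the proof.

\begin{lemma}\label{boot}
The amplitudes of every deformation have the form \eqref{psiS} for a unique $S$.
\end{lemma}

\begin{proof}
We examine $\lb F_2,F_3\rb-\lb K_2,K_3\rb=0$ in degrees three and four.

\emph{Step 1: degree three.} We obtain $\Omega_2D_3=\Omega_3D_2$. Thus $D_m=\Omega_mR$ for a rational symbol $R$. By Lemma \ref{res}, $R$ has poles only on elastic planes. On an elastic plane, \eqref{el} gives
\begin{equation}\label{ratio}
D_3=\tfrac32(z+y)D_2 .
\end{equation}

\emph{Step 2: degree four.} Let $E_m$ be the quartic part of $F_m-K_m$. Then
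\begin{equation}\label{obs}
\mathcal O:=\lb Q_2,D_3\rb-\lb Q_3,D_2\rb=\Omega_3E_2-\Omega_2E_3 .
\end{equation}
We evaluate this on five legs that split into a \emph{triple} and a \emph{pair}, depending on a small parameter $s$:
\begin{itemize}
\item the signed roots of the triple sum to zero, and its rapidities are $u+O(s)$;
\item the pair has opposite signed roots and common rapidity $v\ne u$.
\end{itemize}
The pair contributes nothing to $\Omega_m$. In the triple $\sum c_i=\sum c_iz_i=0$, so Taylor's formula gives $\Omega_m=O(s^2)$. By \eqref{obs}, $\mathcal O=O(s^2)$.

On the other hand, $\mathcal O$ is a sum over the ways of attaching two of the five legs to a $Q$-vertex and three to a $D$-vertex, the vertices being joined by an internal leg. The root of the internal leg is fixed by the $Q$-vertex. Each way contributes
\[
\pm(Q_2\cdot D_3-Q_3\cdot D_2).
\]
The dot is contraction along the internal leg, and the sign is $+$ exactly when the output is at the $Q$-vertex.

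Let $\Omega_m^Q$ and $\Omega_m^D$ be the resonance polynomials of the two vertices. Then $\Omega_m=\Omega_m^Q+\Omega_m^D$ and $Q_2\Omega_3^Q=Q_3\Omega_2^Q$. So the contribution equals
\[
\pm(Q_2\Omega_3-Q_3\Omega_2)\cdot R,
\]
which is $O(s^2)$ whenever $R$ is regular at $s=0$.

If $R$ is not regular there, the $D$-vertex lies on an elastic plane. Then two of its three external legs have opposite signed roots and equal rapidities at $s=0$. As $u\ne v$, both lie in the triple or both in the pair. No two signed roots of the triple are opposite, so these two legs are the pair.

Only three terms remain: those in which the $D$-vertex carries the pair and one leg of the triple. In them the $D$-vertex lies on an elastic plane for all $s$, and $Q_2=O(s)$. By \eqref{Q} and \eqref{ratio}, each of them equals
\[
\pm\big(\tfrac32(u+v)-3u\big)Q_2\cdot D_2+O(s^2).
\]
The common factor $\frac32(v-u)$ is nonzero. We conclude that
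\begin{equation}\label{three}
\sum_{\text{three terms}}\pm\,Q_2\cdot D_2=O(s^2).
\end{equation}

\emph{Step 3: the output lies in the triple.} Let $\mu_1,\mu_2,\mu_1+\mu_2\in\Delta$. Take the inputs $(X_1,z+s)$, $(X_2,z)$, $(Y,y)$, $(Y',y)$ with roots $\mu_1,\mu_2,\nu,-\nu$, and the output root $\mu_1+\mu_2$. The coefficient of $s$ in \eqref{three} is
\[
\big(\psi_{\mu_1\nu}+\psi_{\mu_2\nu}-\psi_{\mu_1+\mu_2,\nu}\big)(z,y)\,(Y,Y')\,[X_1,X_2].
\]
The last two factors are nonzero for suitable Grassmann coefficients. Hence $\psi_{\mu\nu}$ is additive in $\mu$.

\emph{Step 4: the output lies in the pair.} Let $\nu_1+\nu_2+\nu_3=0$ with $\nu_i\in\Delta$, and put $b_i=\nu_i(J)$. Take the input $(X,z)$ and the output both of root $\mu$. Take three more inputs $(Y_i,y_i)$ of roots $\nu_i$, with
\[
y_1=y-sb_2,\qquad y_2=y+sb_1,\qquad y_3=y .
\]
Then $\sum b_iy_i=0$ and $y_1-y_2=sb_3$, together with the cyclic permutations of this relation. The form $([Y_1,Y_2],Y_3)$ is nonzero and cyclically invariant. So the coefficient of $s$ in \eqref{three} is
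\[
-\sum_{i=1}^3b_i\,\psi_{\mu\nu_i}(z,y)\,([Y_1,Y_2],Y_3)\,X .
\]
Together with $\psi_{\mu,-\nu}=\psi_{\mu\nu}$, this shows that $\nu(J)\psi_{\mu\nu}$ is additive in $\nu$.

\emph{Step 5: the diagonal.} Applying Lemma \ref{roots}(a) in each variable gives
\[
\nu(J)\psi_{\mu\nu}=(\mu\otimes\nu)\Psi
\]
for a unique $\Psi\in(\h\otimes\h)[z,y]$.

If $\mu\ne\pm\nu$, then $\kappa=0$ is the only elastic plane of the channel $(\mu;\mu,\nu,-\nu)$. By Lemma \ref{res}, the factor $\ell$ of $\Omega_2$ does not divide $\Omega_3$. So it divides $D_2$. On the plane $\ell=2(z-y)$, and hence $(\mu\otimes\nu)\Psi(z,z)=0$. By Lemma \ref{roots}(b), $\Psi(z,z)=0$. Thus $\Psi=2(y-z)S$ with $S$ a polynomial.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Choose $S$ by Lemma \ref{boot}. Suppose that $(F_2,F_3)$ and $(K^S_2,K^S_3)$ agree below degree $n\ge3$, and let $N_2,N_3$ be their differences in degree $n$. Both pairs commute, so $\Omega_2N_3=\Omega_3N_2$.

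The symmetric rational symbol $R=N_2/\Omega_2=N_3/\Omega_3$ is a polynomial. For $n\ge4$ this follows from Lemma \ref{res}. For $n=3$ that lemma allows only simple poles on elastic planes, and $N_2$ vanishes on all of these planes by the choice of $S$.

The substitution $w\mapsto w-R$ leaves lower degrees unchanged and subtracts $\Omega_mR=N_m$ from $F_m$ in degree $n$. The pairs now agree below degree $n+1$. The composition of these substitutions converges degree by degree, which proves existence.

Suppose a Miura transformation takes $K_2^S$ to $K_2^{S'}$. Its quadratic part is annihilated by $\Omega_2$ and so vanishes. The cubic parts of the two systems then differ by a multiple of $\Omega_2$, which vanishes on the elastic planes. So $S=S'$ by \eqref{psiS}. The lowest nonlinear term of the transformation is now annihilated by $\Omega_2$, and the transformation is the identity. This proves both uniqueness statements.

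Finally, the difference of two symmetries of $K_2^S$ with the same linear part is zero, since its lowest term is annihilated by $\Omega_2$. \qed

\section{Super Hamiltonian structure}

Define the gradient by $\delta\!\int\! f=\int(\grad f,\delta w)$. We call a system \emph{canonical} if it has the form $w_t=[J,\grad f]$. The corresponding Poisson bracket is
\[
\Big\{\int f,\int g\Big\}=\int(\grad f,[J,\grad g]).
\]
Varying \eqref{dress} and pairing with $a$ gives $\delta\!\int(a,\eta)=\int(W_a,\delta w)$. So $K_a$ is canonical, with density $\res(a,\eta)$.

\begin{theorem}\label{ham}
The class of $S$ contains a deformation with canonical $F_2$ if and only if $s^{ij}=-s^{ji}$. In that case the whole hierarchy $K^S$ is Miura equivalent to a canonical one.
\end{theorem}

\begin{proof}
Suppose $F_2$ is canonical. Then $D_2=[J,\grad f]$ with $f$ quartic. Let $X'$ have root $-\mu$. By \eqref{psi} and \eqref{psiS},
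\begin{equation}\label{quart}
f(X,z;X',z;Y,y;Y',y)=\frac{2(y-z)\,(\mu\otimes\nu)S(z,y)}{\mu(J)\nu(J)}\,(X,X')(Y,Y').
\end{equation}
The left side is unchanged when the two pairs of inputs are exchanged. Hence $(\mu\otimes\nu)S(z,y)=-(\nu\otimes\mu)S(y,z)$, that is, $s^{ij}=-s^{ji}$.

For the converse we use a classical form of the bilocal deformation of \cite{BBL}. We construct densities $r_l(\tau)$ in involution, as power series in $\tau$, from
\[
r_l(0)=\res(\gamma_l,\eta),\qquad
\frac{dr_l}{d\tau}=\sum s^{ij}r_i\,\omega_{jl},\qquad \partial\omega_{jl}=\partial_lr_j .
\]
Here $\partial_l$ is the canonical flow of $r_l(\tau)$, and $\omega_{jl}$ has no constant term.

Suppose the $r_l$ are known and in involution modulo $\tau^{N+1}$. To that order the $\omega_{jl}$ exist and the flows commute, so $\partial_m\omega_{jl}=\partial_l\omega_{jm}$. The differential equation then defines the coefficient of $\tau^{N+1}$ in $r_l$. Modulo $\tau^{N+1}$,
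\[
\frac{d}{d\tau}\Big\{\int r_l,\int r_m\Big\}
=\int\Big(\partial_m\frac{dr_l}{d\tau}-\partial_l\frac{dr_m}{d\tau}\Big)
=\int\sum s^{ij}\big(\omega_{im,x}\,\omega_{jl}+\omega_{jm,x}\,\omega_{il}\big)=0 .
\]
So involutivity holds modulo $\tau^{N+2}$. By induction, the coefficient of $\tau^N$ has degree at least $2N+2$. We may therefore set $\tau=1$, which gives a canonical commuting hierarchy with the linear and quadratic parts of the $K_a$.

It remains to identify its class. For $\gamma_l=J\lambda^2$, the quartic correction to the density is $f=\sum s^{ij}r_i^{(2)}\omega_{jl}^{(2)}$. The symbol of $\omega_{jl}^{(2)}$ is that of $r_j^{(2)}$ times the sum of its two rapidities.

Evaluate $f$ at the point in \eqref{quart}. By skew-symmetry, each splitting of the four inputs into two pairs carries as a factor the difference of the rapidity sums of the two pairs. This factor is $2(y-z)$ for the splitting $\{X,X'\},\{Y,Y'\}$ and zero for the other two. By \eqref{dens} we obtain exactly \eqref{quart}. So the class is $S$, and Theorem \ref{main} completes the proof.
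\end{proof}

\section{Conclusions and discussions}

We have determined all integrable deformations \eqref{def} of the super Dirac hierarchy. The one-parameter family of \cite{YLSL} is the line of constants in the space $\mathbb C[z,y]$ of all classes. The polynomial hierarchies \eqref{poly} are pairwise inequivalent, so those with $d\ne0$ are not equivalent to any hierarchy in that family. By Theorem \ref{ham}, no canonical deformation is equivalent to the hierarchy of \eqref{ye} when $c\ne0$. The first canonical classes are $S=k(z-y)J\otimes J$.

The closing section of \cite{YLSL} proposes replacing $c\rho$ by $h=\sum_{j=0}^N\epsilon_j\partial^j\rho$. This gives no new class. Write $h=\epsilon_0\rho+g_x$. The gauge transformation $\phi\mapsto e^{-gJ}\phi$ induces the Miura transformation $w\mapsto e^{-g\ad J}w$, which preserves $\rho$. It reduces the spectral problem to \eqref{ye} with $c=\epsilon_0$. Coupled multicomponent versions are covered by taking $\g=\mathcal B(0,n)$, where $S$ is an $n\times n$ matrix of polynomials.

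The odd potentials are essential in rank one. For the bosonic Dirac hierarchy on $sl(2)$ one has $Q_2=Q_3=0$, so the linear pair $(L_2,L_3)$ is a deformation. By \eqref{K2} its amplitude $\psi_{\mu\mu}$ is a nonzero constant, which is not of the form \eqref{psiS}. Theorem \ref{main} therefore fails for $sl(2)$.

Our classification is formal in the degree. Apart from \eqref{poly}, we make no claim about the convergence of $K^S$ or of the Miura transformations. It remains to decide which classes have polynomial representatives, and to treat deformations that also change the quadratic terms.

\end{document}
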